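\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gld}{gl.dim}
\newcommand{\X}{\mathbb{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Global dimension and weighted projective lines]
{The global dimension of piecewise hereditary algebras of canonical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalck conjectured that an algebra derived equivalent to a weighted projective
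line has global dimension at most the largest weight $p$. One counterexample,
of type $(2,3,3)$, was recently found. We show that the global dimension never
exceeds $\max\{p,11\}$, and we compute its largest value for all weight types
but nine. In particular, the conjecture holds for $p\geq 11$ and in tubular
type, while it fails for infinitely many wild types.
\end{abstract}

\maketitle

Let $\X$ be a weighted projective line over an algebraically closed field $k$,
with weights $2\leq p_1\leq\dots\leq p_t$. We write $p$ for the largest weight,
and set $p=1$ if $t=0$. A finite dimensional $k$-algebra $A$ is
\textbf{piecewise hereditary of type $\X$} if its bounded derived category
$D^b(A)$ is triangle-equivalent to $D^b(\coh\X)$. The canonical algebras, of
global dimension at most two, are the basic examples. Since the global dimension
is not a derived invariant, one is led to the number
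\[
g(\X)=\max\{\gld A \mid A \text{ is piecewise hereditary of type } \X\}.
\]

The general bounds for piecewise hereditary algebras \cite{HRS,HZ} grow with the
number of simple modules, which here is $2+\sum_i(p_i-1)$. The related strong
global dimension was described through the shape of tilting complexes in
\cite{ALM}, and its maximum over a derived class was studied in \cite{AMM}.
Kalck conjectured the much smaller bound $g(\X)\leq p$; see
\cite[Conjecture 13.43]{Sch}. Kong, Liu and Shen \cite{KLS} disproved it by
showing that $g(\X)\geq4$ in type $(2,3,3)$. This leaves open whether $g(\X)$ is
bounded in terms of $p$ at all, and what its value is.

These two questions are the subject of this paper. To state the answers, recall
that $\X$ is \textbf{domestic}, \textbf{tubular} or \textbf{wild} according as
$t-2-\sum_i1/p_i$ is negative, zero or positive. We attach to $\X$ the integer
$b(\X)$ in the following table.
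\[
\begin{array}{l|l|c}
 & \text{weights} & b(\X)\\ \hline
\text{domestic} & t\leq2, \text{ or } (2,2,p) & 1\\
 & (2,3,3),\ (2,3,4),\ (2,3,5) & 4,\ 6,\ 7\\ \hline
\text{tubular} & \text{all} & 1\\ \hline
\text{wild} & (2,2,\dots,2) & 3\\
 & t\geq4,\ p\geq3 & 4\\
 & t=3,\ p_1\geq3 & 6\\
 & t=3,\ p_1=2,\ p_2\geq4 & 8\\
 & (2,3,p) & 11
\end{array}
\]

\begin{thm}\label{thm1}
If $A$ is piecewise hereditary of type $\X$, then
$\gld A\leq\max\{p,b(\X)\}$. In particular, $\gld A\leq\max\{p,11\}$.
\end{thm}

Our main theorem says that this bound is almost always attained.

\begin{thm}\label{thm2}
Let $\X$ be a weighted projective line.
\begin{enumerate}
\item[(a)] If the type of $\X$ is not one of the nine listed in \emph{(b)} and
\emph{(c)}, then
\[ g(\X)=\max\{p,b(\X)\}. \]
\item[(b)] We have $g(\X)\in\{5,6\}$ in types $(3,3,4)$ and $(3,3,5)$, and
$g(\X)\in\{7,8\}$ in types $(2,4,5)$, $(2,4,6)$ and $(2,4,7)$.
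\item[(c)] We have $p\leq g(\X)\leq11$ in types $(2,3,p)$ with $7\leq p\leq10$.
\end{enumerate}
\end{thm}

Thus Kalck's bound is correct, and optimal, whenever $p\geq11$ or $\X$ is
tubular. On the other hand, it fails for each of the infinitely many wild types
with $p\leq3$. We do not determine $g(\X)$ exactly in the nine cases of (b) and
(c). Kalck's inequality itself remains undecided for six of them, namely
$(3,3,5)$, $(2,4,7)$ and those of (c).

Section \ref{s1} collects the facts that we need on sheaves. In Section
\ref{s2}, we show that a large global dimension forces the Euler form to vanish
along a long segment of a $\tau$-orbit. Such segments are bounded in Section
\ref{s3}, which proves Theorem \ref{thm1}. In Section \ref{s4}, we construct
tilting complexes attaining the bounds, prove Theorem \ref{thm2}, and end with
an example.

\section{Preliminaries}\label{s1}

We write $D=\Hom_k(-,k)$ and $\chi(E,F)=\dim\Hom(E,F)-\dim\Ext^1(E,F)$. For
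sheaves, $\RHom(E,F)=0$ means that both of these spaces vanish.

\subsection{Weighted projective lines}

The reference for this subsection is \cite{GL87}. The line bundles on $\X$ are
the sheaves $\OO(x)$, where $x$ runs through the abelian group generated by
$c,x_1,\dots,x_t$ with relations $p_ix_i=c$. We abbreviate
$l_0c+\sum_il_ix_i$ to $(l_0;l_1,\dots,l_t)$. For such an element $x$, we call
$l_i \bmod p_i$ its \textbf{$i$-th residue}, and we set
\[ \fl{x}=l_0+\sum_i\fl{l_i/p_i}. \]
Then $\chi(\OO(x),\OO(y))=\fl{y-x}+1$, and at most one of $\Hom(\OO(x),\OO(y))$
and $\Ext^1(\OO(x),\OO(y))$ is nonzero. In particular,
$\RHom(\OO(x),\OO(y))=0$ exactly when $\fl{y-x}=-1$.

The Auslander--Reiten translation $\tau$ is the twist by
$\omega=(t-2;-1,\dots,-1)$. We have $\Ext^1(E,F)\cong D\Hom(F,\tau E)$, so
$\tau[1]$ is the Serre functor of $D^b(\coh\X)$. If $\X$ is tubular, then
$p\omega=0$. If $\X$ is domestic, then indecomposable vector bundles are
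semistable and $\tau$ lowers their slopes.

An indecomposable sheaf is either a vector bundle or of finite length. Vector
bundles are filtered by line bundles, and an indecomposable sheaf of finite
length has $\tau$-period at most $p$. For $a\in\mathbb{Z}/p_i$, let $S_{i,a}$ be
the simple cokernel of $\OO((a-1)x_i)\to\OO(ax_i)$. Then
$\tau S_{i,a}=S_{i,a-1}$, and $\Hom(\OO(x),S_{i,a})$ is $k$ or $0$ according as
the $i$-th residue of $x$ is $a$ or not. Finally, the bundles $\OO(lx_i)$, with
$0\leq l\leq p_i$, together with $\OO$ and $\OO(c)$, are the summands of the
\textbf{canonical tilting bundle}.

\subsection{Exceptional sheaves and tilting complexes}

A sheaf $E$ is \textbf{exceptional} if $\End E=k$ and $\Ext^1(E,E)=0$. A sequence
$(E_1,\dots,E_r)$ of such sheaves is \textbf{exceptional} if $\RHom(E_j,E_i)=0$
for $j>i$. An object $T$ of $D^b(\coh\X)$ is a \textbf{tilting complex} if it
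generates this category and $\Hom(T,T[i])=0$ for $i\neq0$. The piecewise
hereditary algebras of type $\X$ are the algebras $\End T$; they are connected
and of finite global dimension \cite{HRS}. Writing $T=\bigoplus_\ell T_\ell[\ell]$
with sheaves $T_\ell$, we say that the indecomposable summands of $T_\ell$ lie in
the \textbf{layer} $\ell$ of $T$.

\begin{rem}\label{facts}
We use the following known facts; see \cite{M} and, for (b), also \cite{GL91,CB}.
\begin{enumerate}
\item[(a)] The sheaves lying in the layers of a tilting complex can be ordered to
form an exceptional sequence. If $(E,F)$ is an exceptional pair, then $\Hom(E,F)$
or $\Ext^1(E,F)$ is zero. If moreover $\Ext^1(E,F)=k$, then the nonsplit
extension of $E$ by $F$ is exceptional.
\item[(b)] If $E$ is an exceptional vector bundle, then
$E^\perp=\{Z\mid\RHom(E,Z)=0\}$ is equivalent to the module category of a finite
dimensional hereditary algebra. Inside such a category, an exceptional sequence
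generates an exact, extension-closed subcategory of the same kind, and its left
and right perpendicular categories are of this kind too. These subcategories
give semiorthogonal decompositions of the derived category.
\end{enumerate}
\end{rem}

\section{Tilting complexes and $\tau$-orbits}\label{s2}

In this section and the next, $T$ is a tilting complex and $A=\End T$. We
translate $\gld A$ into a statement on pairs of sheaves, and then into a
statement on periodic functions.

\subsection{The global dimension}

\begin{lem}\label{key}
Let $E$ and $F$ lie in the layers $u$ and $v$ of $T$. Put $\delta=u-v$, and let
$e\in\{0,1\}$.
\begin{enumerate}
\item[(a)] $\Ext^e(E,\tau^jF)=0$ for $0\leq j<\delta+e$.
\item[(b)] $\gld A$ is the maximum of $\delta+e+1$ over all triples $(E,F,e)$
such that $\Ext^e(E,\tau^{-1}F)\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
The derived equivalence takes $T$ to $A$, and $\nu=\tau[1]$ to the derived
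Nakayama functor. For $j\geq0$, the complex $\nu^jA$ has no cohomology in
positive degrees. Hence $\Hom(T,\nu^jT[i])=0$ for $i>0$, and taking
$i=\delta+e-j$ gives (a). Since $\gld A$ is finite, it is the largest $d$ for
which $\Ext_A^d(DA,A)=\Hom(\nu T,T[d])$ is nonzero. This space is the direct sum
of the spaces $\Ext^{d-1-\delta}(E,\tau^{-1}F)$, whence (b).
\end{proof}

We call a triple $(E,F,e)$ \textbf{extremal} if it attains the maximum in (b).
Comparing the global dimension with powers of the Serre functor is familiar for
fractionally Calabi--Yau algebras (compare \cite{HI}), and the tubular case of
the next statement is an instance of this.

\begin{cor}\label{periodic}
Let $(E,F,e)$ be extremal. If $\X$ is tubular, or if $E$ or $F$ has finite
length, then $\gld A\leq p$.
\end{cor}
\begin{proof}
There is a positive integer $q\leq p$ such that $\tau^q$ fixes $E$ or $F$. Then
$\Ext^e(E,\tau^{q-1}F)\neq0$, and so $q-1\geq\delta+e$ by (\ref{key})(a).
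\end{proof}

\subsection{The Euler form along an orbit}\label{orbit}

Let $E$ and $F$ be vector bundles, and fix filtrations of them with line bundle
factors $\OO(x)$ and $\OO(y)$, respectively. We denote by $\langle-\rangle$ the
average over the $\rk E\cdot\rk F$ pairs $(x,y)$. Put
\[ f(j)=\frac{\chi(E,\tau^jF)}{\rk E\cdot\rk F}=\langle\fl{y-x+j\omega}+1\rangle. \]
Let $\mu_i(j)$ be the proportion of pairs for which $y-x$ has $i$-th residue $j$.
Then $\mu_i$ is a nonnegative $p_i$-periodic function whose sum over a period is
$1$. Now $\fl{u+\omega}-\fl{u}$ equals $t-2$ minus the number of zero residues
of $u$. Therefore
\[ h(j):=f(j)-f(j+1)=\mu_1(j)+\dots+\mu_t(j)-(t-2). \]
If $E$ lies $\delta$ layers above $F$ in $T$, then (\ref{key})(a) gives
\begin{equation}\label{run}
f(j)=0 \ \ (0\leq j\leq\delta-1), \qquad h(j)=0\ \ (0\leq j\leq\delta-2).
\end{equation}
In type $(2,3,p)$, we write $h=\mu_3-\rho$ with $\rho=1-\mu_1-\mu_2$. The function
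$\rho$ is $6$-periodic, its sum over a period is $1$, and
\begin{equation}\label{rho}
\rho(j)+\rho(j+1)=\rho(j+3)+\rho(j+4).
\end{equation}

\section{Upper bounds}\label{s3}

This section is devoted to Theorem \ref{thm1}. By (\ref{periodic}), only vector
bundles over domestic and wild lines have to be considered.

\subsection{The domestic case}

\begin{prop}\label{dom}
Let $\X$ be domestic and let $(E,F,e)$ be extremal, with $E$ and $F$ vector
bundles. Then $\gld A\leq\max\{p,b(\X)\}$.
\end{prop}
\begin{proof}
Put $N=\delta+e=\gld A-1$. We may assume that $N\geq1$.

If $e=0$, then the slope of $E$ is at most that of $\tau^{-1}F$, so
$\Ext^1(E,\tau^{-1}F)=0$ and $f(-1)>0$. Moreover, $f(N)\geq0$ by (\ref{key})(a).
If $e=1$, then $\Hom(\tau^{-1}F,\tau E)\neq0$. Comparing slopes, we get
$\Hom(E,\tau^jF)=0$ for all $j\geq-1$, so $f(-1)<0$ and $f(N)\leq0$. In both
cases, $f$ vanishes on $[0,N-1]$ by (\ref{key})(a). Hence
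\begin{equation}\label{signs}
h(0)=\dots=h(N-2)=0,\qquad h(-1)\neq0,\qquad h(-1)\,h(N-1)\leq0.
\end{equation}

If $t\leq1$, then $h>0$, which contradicts \eqref{signs}. Suppose that
$h\geq\mu_t$, as is the case for $t=2$. Then \eqref{signs} forces $\mu_t$ to
vanish on $[0,N-1]$, so $N\leq p-1$.

Consider type $(2,2,p)$. If $N\geq3$, then $h(0)=h(1)=0$ gives
$\mu_3(0)=\mu_3(1)=0$ and $\mu_1+\mu_2=1$. So $h=\mu_3$, and the previous argument
applies. If $N=p=2$, then $h(-1)=h(1)$, contrary to \eqref{signs}. Thus
$N\leq p-1$ again.

In the three remaining types, put $b=b(\X)$ and suppose that $N\geq b$. Then $h$
vanishes on $[0,b-2]$. We show that $h(-1)$ and $h(b-1)$ are both positive. This
forces $N=b$ and contradicts \eqref{signs}. Periodic functions are listed by
their values at $0,1,\dots$

\emph{Type $(2,3,3)$.} Summing $h$ over $[0,2]$ gives $\mu_1(0)=0$. So
$\mu_1=(0,1)$ and $\mu_2+\mu_3=(1,0,1)$, whence $h(-1)=h(3)=1$.

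\emph{Type $(2,3,4)$.} Summing $h$ over $[0,3]$ and over $[1,4]$ gives
$\mu_2=(0,0,1)$. So $\mu_1+\mu_3=(1,1,0,1)$, whence $h(-1)=h(5)=1$.

\emph{Type $(2,3,5)$.} Here $\rho=\mu_3\geq0$ on $[0,5]$. Summing over this
interval gives $\rho(0)=\rho(5)=0$. By \eqref{rho}, we get
$\rho=(0,\frac12,0,0,\frac12,0)$, whence $h(-1)=h(6)=\frac12$.
\end{proof}

\subsection{The wild case}\label{wild}

In this subsection, $\X$ is wild. We fix two vector bundles $F$ and $E$ lying in
the layers $0$ and $\delta$ of $T$, and we bound $\delta$.

\begin{lem}\label{easy}
If $t\geq5$, then $\delta\leq2$. If $\X$ has type $(2,3,p)$, then $\delta\leq9$.
\end{lem}
\begin{proof}
If $\delta\geq3$, then \eqref{run} gives
$2(t-2)=\sum_i(\mu_i(0)+\mu_i(1))\leq t$, so $t\leq4$.

In type $(2,3,p)$, suppose that $\delta\geq10$. Then $\mu_3=\rho$ on $[0,8]$. So
$\mu_3$ has sum $1$ over $[j+1,j+6]$ for $j=0,1,2$. As $p\geq7$, this gives
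$\rho(j)=\mu_3(j)=0$ for these $j$. Since $\rho\geq0$, it follows from \eqref{rho}
that $\rho=0$, which is absurd.
\end{proof}

For a wild line not of type $(2,3,p)$, we set
\[
m=2 \text{ if } t\geq4,\qquad m=3 \text{ if } t=3,\ p_1\geq3,\qquad
m=4 \text{ if } t=3,\ p_1=2.
\]
Each weight either divides $m$ or exceeds $m$. One checks directly that
\begin{equation}\label{omega}
\fl{\omega}=-2,\qquad \fl{j\omega}=-1\quad(2\leq j\leq m-1).
\end{equation}
Define $\Phi(u)=\sum_{j=0}^{m-1}(\fl{u+j\omega}+1)$, so that $\Phi(0)=0$.

\begin{lem}\label{phi}
Suppose that the $i$-th residue of $w$ is $0$ or $1$ whenever $p_i>m$. Then
$\Phi(u+w)\leq\Phi(u)+\Phi(w)$ for all $u$. If no weight exceeds $m$, then $\Phi$
is additive.
\end{lem}
\begin{proof}
We have $\Phi(u+c)-\Phi(u)=m$. The increment $\Phi(u+x_i)-\Phi(u)$ is the number
of $j\in[0,m-1]$ with $j\equiv u_i+1 \pmod{p_i}$, where $u_i$ is the $i$-th
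residue of $u$. If $p_i$ divides $m$, then it equals $m/p_i$ for every $u$. If
$p_i>m$, then it is at most $1$, with equality for $u_i=0$. Now $w$ is an integral
combination of $c$ and the $x_i$ with $p_i\mid m$, plus a sum of distinct $x_i$
with $p_i>m$. Adding these terms one at a time gives the result.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{spread}
If $\X$ is wild and not of type $(2,3,p)$, then $\delta\leq2m-2$.
\end{prop}
\begin{proof}
By (\ref{easy}), we may assume that $t\leq4$. Suppose that $\delta\geq2m-1$.

For $0\leq s\leq m-2$, the function $h$ vanishes on $[s,s+m-1]$ by \eqref{run}.
The sum of $\mu_i$ over this interval is $m/p_i$ if $p_i\mid m$, and it is at most
$1$ if $p_i>m$. These bounds add up to $m(t-2)$, so they are all attained. Hence,
if $p_i>m$, then $\mu_i$ is supported modulo $p_i$ on each of these intervals,
and therefore on $\{m-2,m-1\}$. In other words, $w=y-x+(m-2)\omega$ satisfies the
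hypothesis of (\ref{phi}) for every pair $(x,y)$.

Let $P=\OO(z)$, and apply (\ref{phi}) with $u=x-(m-2)\omega-z$. By \eqref{run}, we
have $\langle\Phi(w)\rangle=f(m-2)+\dots+f(2m-3)=0$. So averaging yields
\begin{equation}\label{ineq}
\frac{1}{\rk F}\sum_{j=0}^{m-1}\chi(P,\tau^jF)\ \leq\
\frac{1}{\rk E}\sum_{j=2-m}^{1}\chi(P,\tau^jE).
\end{equation}
By additivity, this holds for every vector bundle $P$.

Now let $\mathcal{A}$ be the category of sheaves in the thick subcategory generated
by the layers $\ell\leq m-1$ of $T$. Since $T$ generates and there are no
morphisms of any degree from higher to lower layers, $\mathcal{A}$ consists of the
sheaves $Z$ such that $\RHom(T_\ell,Z)=0$ for all $\ell\geq m$. By (\ref{key})(a),
it contains $F,\tau F,\dots,\tau^{m-1}F$.

Also by (\ref{key})(a), we have $\RHom(E,\tau^jZ)=0$ for $Z\in\mathcal{A}$ and
$0\leq j\leq m-1$. By Serre duality, the right-hand side of \eqref{ineq} thus
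vanishes for $P\in\mathcal{A}$.

Finally, $\mathcal{A}\subseteq E^\perp$ has enough projectives by (\ref{facts}).
Choose an indecomposable projective object $P$ of $\mathcal{A}$ with
$\Hom(P,F)\neq0$. Then $P$ is a vector bundle, because $F$ is. For this $P$, the
left-hand side of \eqref{ineq} is positive, a contradiction.
\end{proof}

\begin{prop}\label{hyper}
If $\X$ is wild of type $(2,\dots,2)$, then $\delta\leq1$.
\end{prop}
\begin{proof}
Otherwise $\delta=2$ by (\ref{easy}), so $\langle\Phi(y-x)\rangle=f(0)+f(1)=0$.
Since $\Phi$ is additive, we obtain
$\chi(Z,E\oplus\tau E)/\rk E=\chi(Z,F\oplus\tau F)/\rk F$ for line bundles $Z$, and
hence for all sheaves $Z$. By Serre duality, this reads
\[ \frac{\chi(Z,E)-\chi(E,Z)}{\rk E}=\frac{\chi(Z,F)-\chi(F,Z)}{\rk F}. \]
As $A$ is connected, some $Z\not\cong E$ in a layer $\ell$ of $T$ admits a nonzero
morphism $Z[\ell]\to E[2]$ or $E[2]\to Z[\ell]$. Then $\ell\geq1$, and exactly one
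of $\chi(Z,E)$ and $\chi(E,Z)$ is nonzero, by (\ref{facts})(a).

If $\ell\geq2$, then the right-hand side is zero, a contradiction. If $\ell=1$,
then the left-hand side is $-\dim\Ext^1(Z,E)/\rk E<0$, whereas the right-hand side
is $\dim\Ext^1(F,Z)/\rk F\geq0$. This is again a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Take an extremal triple $(E,F,e)$. By (\ref{periodic}) and (\ref{dom}), we may
assume that $\X$ is wild and that $E$ and $F$ are vector bundles. Then
$\gld A\leq\delta+2\leq b(\X)$ by (\ref{easy}), (\ref{spread}) and (\ref{hyper}).
\qed

\section{Main result}\label{s4}

We now look for tilting complexes of large global dimension. The integer $m$ keeps
its meaning from Section \ref{wild}, but the weights may be numbered in any order.

\subsection{Constructions of tilting complexes}

\begin{lem}\label{chain}
We have $g(\X)\geq p$.
\end{lem}
\begin{proof}
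We may assume that $p=p_1\geq2$. Let $B$ be the sum of those summands of the
canonical tilting bundle whose first residue is $0$, and put
\[ T=B[p-1]\oplus\bigoplus_{a=1}^{p-1}S_{1,a}[p-1-a]. \]
Apart from morphisms inside $B$ and endomorphisms of the simple sheaves, the only
nonzero spaces between the underlying sheaves are $\Ext^1(S_{1,a},S_{1,a-1})$ and
$\Ext^1(S_{1,1},B)$. Also, $T$ generates the canonical tilting bundle. So $T$ is a
tilting complex. Since $\Hom(\OO,\tau^{-1}S_{1,p-1})\neq0$, we get
$\gld\End T\geq p$ by (\ref{key})(b).
\end{proof}

The next proposition reduces the remaining constructions to finding two bundles.

\begin{prop}\label{compl}
Let $\X$ be wild and not of type $(2,3,p)$. Let $F$ be a line bundle or, if $m=2$,
an exceptional vector bundle with $\Hom(\tau F,F)=0$. Assume that
\begin{enumerate}
\item[(i)] $\RHom(\OO,\tau^jF)=0$ for $0\leq j\leq2m-3$, and
$\Ext^1(\OO,\tau^{-1}F)\neq0$.
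\end{enumerate}
Then $g(\X)\geq2m-1$. Moreover, $g(\X)\geq2m$ if there is an exceptional vector
bundle $K$ such that
\begin{enumerate}
\item[(ii)] $\RHom(\tau^{-j}\OO,K)=0=\RHom(K,\tau^jF)$ for $0\leq j\leq m-2$;
\item[(iii)] $\Hom(\tau^{1-m}\OO,K)\neq0$ and $\Hom(\tau^{m-2}F,K)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{omega} and the hypothesis on $F$, we have $\RHom(F,\tau^jF)=0$ for
$2\leq j\leq m-1$, and there are no nonzero morphisms between distinct sheaves
among $F,\dots,\tau^{m-1}F$. The same holds for $\OO$. Together with (i) and Serre
duality, this shows that
\[ (F,\tau F,\dots,\tau^{m-2}F,\ \tau^{2-m}\OO,\dots,\tau^{-1}\OO,\OO) \]
is an exceptional sequence, and that $\RHom$ vanishes in both directions between
its two halves.

Let $\W$ be the category of sheaves satisfying the vanishing conditions in (ii). By
(\ref{facts})(b), $\W$ is the module category of a hereditary algebra, and it
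generates $D^b(\coh\X)$ together with the above sequence. Let $P$ be a projective
generator of $\W$.

For a tilting object $U$ of $\W$ and $\varepsilon\in\{0,1\}$, consider
\[
T(U,\varepsilon)=\bigoplus_{j=0}^{m-2}\tau^jF[j]\ \oplus\ U[m-1]\ \oplus\
\bigoplus_{j=0}^{m-2}\tau^{-j}\OO[2m-3+\varepsilon-j].
\]
Serre duality gives $\RHom(\tau^jF,U)=0=\RHom(U,\tau^{-j}\OO)$ for
$0\leq j\leq m-3$. Hence $T(U,\varepsilon)$ is a tilting complex provided that
\begin{equation}\label{cond}
\Hom(\tau^{m-2}F,U)=0\quad\text{and}\quad\Ext^{1-\varepsilon}(U,\tau^{2-m}\OO)=0.
\end{equation}
In that case, its endomorphism algebra has global dimension at least
$2m-1+\varepsilon$, by (i) and (\ref{key})(b).

Starting from $\tau^{m-1}F$, form successively the universal extensions by
$F,\tau F,\dots,\tau^{m-2}F$. By the first paragraph and (i), the resulting sheaf
$M$ lies in $\W$. The kernel of $M\to\tau^{m-1}F$ is filtered by
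$F,\dots,\tau^{m-2}F$. So, for $Z\in\W$,
\begin{equation}\label{M}
\Ext^1(Z,M)\cong\Ext^1(Z,\tau^{m-1}F)\cong D\Hom(\tau^{m-2}F,Z).
\end{equation}

Assume first that $K$ exists. Let $U=K\oplus U'$ be its Bongartz completion in $\W$
\cite{Bo}, given by the universal extension $0\to P\to U'\to K^r\to0$. We have
$\Ext^1(K,M)=0$ by (iii) and \eqref{M}, and $\Ext^1(P,M)=0$. So $\Ext^1(U,M)=0$,
which is the first half of \eqref{cond}. Next, (iii) shows that the line bundle
$\tau^{1-m}\OO$ embeds in $K$. Since $\coh\X$ is hereditary,
\[ D\Hom(U,\tau^{2-m}\OO)\cong\Ext^1(\tau^{1-m}\OO,U) \]
is a quotient of $\Ext^1(K,U)=0$. Thus $T(U,1)$ is a tilting complex, and
$g(\X)\geq2m$.

In general, the construction dual to that of $M$ embeds $\tau^{1-m}\OO$ in a vector
bundle $V\in\W$ such that $\Hom(V,Z)\cong\Hom(\tau^{1-m}\OO,Z)$ for $Z\in\W$. If
$\Hom(V,P)\neq0$, then $V$ has an indecomposable projective summand, because $\W$ is
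hereditary. By \eqref{M}, this summand can serve as $K$. If $\Hom(V,P)=0$, then
$\Ext^1(P,\tau^{2-m}\OO)=0$, and $T(P,0)$ is a tilting complex by \eqref{M}. In
either case, $g(\X)\geq2m-1$.
\end{proof}

When $F=\OO(y)$ and $K=\OO(z)$, the conditions of (\ref{compl}) hold as soon as
\begin{equation}\label{num}
\begin{aligned}
&\fl{y+j\omega}=-1\ \ (0\leq j\leq2m-3), &&\fl{y-\omega}\leq-2,\\
&\fl{z+j\omega}=-1\ \ (0\leq j\leq m-2), &&\fl{z+(m-1)\omega}\geq0,\\
&\fl{z-y-j\omega}=-1\ \ (-1\leq j\leq m-2).
\end{aligned}
\end{equation}
The first line expresses (i).

Bundles of rank two are needed as well. If $\fl{z''-z'}=-2$ and $\fl{z'-z''}=-1$,
we denote by $[z',z'']$ the nonsplit extension of $\OO(z')$ by the subbundle
$\OO(z'')$. It is exceptional by (\ref{facts})(a).

\begin{rem}\label{ranktwo}
We have $\RHom(\OO(u),[z',z''])=0$ if the pair $(\fl{z'-u},\fl{z''-u})$ equals
$(-1,-1)$ or $(0,-2)$. The first case is clear. In the second, a nonzero map
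$\OO(u)\to\OO(z')$ is injective. It therefore induces a surjection between the
one-dimensional spaces $\Ext^1(\OO(z'),\OO(z''))$ and $\Ext^1(\OO(u),\OO(z''))$, so
the connecting homomorphism is bijective.
\end{rem}

\begin{prop}\label{lower}
Let $\X$ be wild.
\begin{enumerate}
\item[(a)] If $t\geq4$, then $g(\X)\geq3$. If moreover $p=3$, then $g(\X)\geq4$.
\item[(b)] If $m=3$, then $g(\X)\geq5$. If moreover two weights are at least $4$,
then $g(\X)\geq6$.
\item[(c)] If $m=4$, then $g(\X)\geq7$. If moreover two weights are at least $5$,
then $g(\X)\geq8$.
\end{enumerate}
\end{prop}
\begin{proof}
(a). If $p\geq3$, then $g(\X)\geq3$ by (\ref{chain}). If $p=2$, then $t\geq5$, and
$y=(-1;1,1,0,\dots,0)$ satisfies the first line of \eqref{num}, since
$\fl{y-\omega}=3-t$.

Now let $p=p_1=3$. If $t\geq5$ or $p_2=3$, then \eqref{num} holds for
\[ y=(-1;2,1,0,\dots,0),\qquad z=(-1;1,1,1,0,\dots,0). \]
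This leaves the type $(3,2,2,2)$. There we take $F=[y',y'']$ and $K=[z',z'']$, where
\[
\begin{aligned}
y'&=(-1;2,0,1,0), & y''&=(-1;1,1,0,0),\\
z'&=(-1;1,1,1,0), & z''&=(-1;1,0,0,1).
\end{aligned}
\]
For $y,\tilde y\in\{y',y''\}$ and $z\in\{z',z''\}$, we have
\[ \fl{y}=\fl{y+\omega}=\fl{z}=\fl{y-z}=-1,\qquad\fl{y-\tilde y-\omega}<0. \]
This gives (ii), the vanishing in (i), and $\Hom(\tau F,F)=0$. Further,
\[ \chi(\OO,\tau^{-1}F)=-1,\qquad\chi(\tau^{-1}\OO,K)=1,\qquad\chi(F,K)=0. \]
As $(F,K)$ is an exceptional pair, the last equality gives $\Hom(F,K)=0$ by
(\ref{facts})(a). So (i) and (iii) hold too.

(b). Number the weights so that $p_3\geq4$. Then $y=(-1;0,1,2)$ satisfies the first
line of \eqref{num}. If also $p_1\geq4$, then the other lines hold for
$z=(-1;2,0,2)$.

(c). Number the weights so that $p_1=2$, $p_2\geq4$ and $p_3\geq5$. Then
$y=(-1;0,1,3)$ satisfies the first line of \eqref{num}. If $p_2\geq5$, take
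$K=[z',z'']$ with $z'=(-1;1,3,1)$ and $z''=(-1;0,0,3)$. We compute:
\[
\begin{array}{c|cccc|cccc}
u & 0 & -\omega & -2\omega & -3\omega & y-\omega & y & y+\omega & y+2\omega\\ \hline
\fl{z'-u} & -1 & 0 & -1 & 0 & 0 & -1 & -1 & -1\\
\fl{z''-u} & -1 & -2 & -1 & -1 & -2 & -1 & -1 & -1
\end{array}
\]
By (\ref{ranktwo}), $\RHom(\OO(u),K)=0$ for each of these $u$ except $u=-3\omega$,
for which $\Hom(\OO(u),K)=k$. By Serre duality, this gives (ii) and (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Theorem \ref{thm1} and (\ref{chain}) give $p\leq g(\X)\leq\max\{p,b(\X)\}$. This
proves (c), as well as (a) whenever $p\geq b(\X)$.

The lines of types $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$ are derived equivalent to path
algebras of types $\widetilde{E}_6$, $\widetilde{E}_7$ and $\widetilde{E}_8$, with
any orientation \cite{GL87,H}. Here we use the construction which Kong, Liu and Shen
\cite{KLS} applied to $\widetilde{E}_6$. If $Q$ is an oriented tree, then suitable
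shifts of the simple modules form a tilting complex whose endomorphism algebra is
$kQ/\mathrm{rad}^2$. The global dimension of this algebra is the maximal length of a
path in $Q$. The three trees have diameters $4$, $6$ and $7$, so a suitable
orientation gives $g(\X)\geq b(\X)$.

The wild types with $p<b(\X)$, other than those of (c), are covered by
(\ref{lower}). It gives $g(\X)\geq b(\X)$ except in the five types of (b), where it
gives $g(\X)\geq b(\X)-1$. \qed

\subsection{An example}

We make the failure of Kalck's bound explicit for $\X$ of type $(2,\dots,2)$ with
$t\geq5$. Let $F=\OO(x_1+x_2-c)$ and $L_j=\OO(x_j-c)$, and consider
\[ T=F\ \oplus\ (S_{1,1}\oplus S_{2,1})\ \oplus\ \bigoplus_{j=3}^tL_j[1]\ \oplus\ \OO[1]. \]
The formulas of Section \ref{s1} show that $T$ has no self-extensions in nonzero
degrees. It generates a twist of the canonical tilting bundle, so it is a tilting
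complex.

Its summands form four groups, of sizes $1$, $2$, $t-2$ and $1$. The space of
morphisms from a summand to a summand in a later group is one-dimensional, except
that $\Hom(F,\OO[1])=0$. There are no other morphisms between distinct summands.
Hence the entry of the inverse Cartan matrix of $A=\End T$ at the two extreme
vertices is
\[ 2+(t-2)-2(t-2)=4-t<0. \]
This entry is the alternating sum of the dimensions of the extension groups between
the corresponding simple modules. No arrow joins these vertices, and no path in the
quiver of $A$ has length greater than three. So the third extension group is
nonzero, and $\gld A=3=g(\X)$, although all the weights are equal to $2$.

\end{document}
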